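\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\fin}{\operatorname{end}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\title{Connectedness of o-minimal spaces and the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

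\begin{document}
\maketitle

\noindent
{\small\emph{2020 Mathematics Subject Classification.} 03C64 (Primary), 03E15, 03E50, 03D35, 54D05, 54E35 (Secondary).}

\begin{abstract}
We determine the complexity of connectedness for topological spaces definable in o-minimal structures on the reals. We construct a complete metric space, whose underlying subset of $\R^4$ and whose metric are piecewise linear with rational coefficients, that is connected if and only if the continuum hypothesis fails. More generally, every $\Sigma^2_1$ statement is equivalent to the disconnectedness of such a space, which matches the obvious upper bound. We deduce that homeomorphism and homotopy equivalence of these spaces are $\Sigma^2_1$-complete, as is isomorphism of definable directed sets. Dimension four is optimal: for definable metric spaces of dimension at most three, connectedness is projective.
\end{abstract}

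\section{Introduction}

A central aim of tame topology is to show that topological properties of definable objects are first-order. For the euclidean topology in an o-minimal structure on the reals, the two basic instances are compactness and connectedness. And\'ujar Guerrero, Thomas and Walsberg~\cite{atw} took up this aim for arbitrary topologies with a definable basis. They proved that, over the real field, such a space is compact exactly when it is definably compact. And\'ujar Guerrero then showed that compactness, separability and second countability are all definable in families~\cite{ag1,ag2}. One-dimensional spaces have a detailed structure theory~\cite{at,pr}, and a definable metric space with no infinite definable discrete subset is euclidean~\cite{wal}. It is natural to ask whether connectedness has a similar description, and whether definable spaces of higher dimension can be classified.

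We answer both questions in the negative, and find the exact complexity in each case. A space is disconnected when it has a nontrivial clopen subset. For a definable space this assertion is $\Sigma^2_1$: it has one existential quantifier over sets of reals, followed by quantifiers over reals. Our main result (Theorem~\ref{main}) is that \emph{every} $\Sigma^2_1$ assertion arises in this way, already from a complete metric space definable in the ordered group of reals. In particular one of these spaces is connected if and only if the continuum hypothesis (CH) fails, and there are two which are homeomorphic if and only if CH holds. The spaces have o-minimal dimension four. We prove that no metric space of smaller dimension behaves in this way (Theorem~\ref{three}).

The closest earlier results concern much larger classes of objects or much lower complexities. Debs and Saint Raymond~\cite{dsr} showed that connectedness of Polish spaces is $\Pi^1_2$-complete. For separable metric spaces one cannot do better, since their clopen sets are coded by reals. Undecidability phenomena for euclidean components in expansions of $(\R,<,+)$ are studied in~\cite{dmst}. For $\omega$-automatic structures, a class which includes the piecewise linear ones, isomorphism is known to depend on set theory~\cite{hkmn} and to be at least as hard as second-order arithmetic~\cite{kll}.

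We borrow three ideas. Realizing definable graphs as definable metric spaces goes back to Walsberg~\cite{wal}. The simulation of machines by piecewise linear maps is due to Moore~\cite{moore}; see also~\cite{kcg}. The countable supports in Proposition~\ref{gluing} are in the spirit of Mazur's work on sequentially continuous functions~\cite{mazur}. The main obstacle is that clopen sets are closed under Boolean operations, so they cannot directly represent the solutions of an arbitrary system of constraints. Proposition~\ref{gluing} overcomes this by recording upper bounds for a solution instead of the solution itself.

Section~\ref{sec:def} fixes terminology. In Section~\ref{sec:main} we prove the main result, and in Section~\ref{sec:cons} we draw its consequences for connectedness. In Section~\ref{sec:class} we apply it to the classification of definable spaces and of definable directed sets. Finally, in Section~\ref{sec:three} we show that dimension four is the exact threshold for metric spaces.

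\section{Definitions}\label{sec:def}

We work in ZFC. A set or map is \emph{semilinear} if it is definable without parameters in $(\R,<,+,0,1)$, that is, by a finite Boolean combination of linear inequalities with rational coefficients. A \emph{definable topological space} is a definable set with a topology that has a definable family as a basis. A \emph{definable metric space} is a definable set $X\subseteq\R^n$ with a definable metric $d:X^2\to\R$, and $B(z,\varepsilon)$ is the open $d$-ball. Such a space is \emph{definably connected} if it has no nontrivial definable clopen subset. By $\dim X$ we mean the o-minimal dimension of the set $X$; covering dimension is always named explicitly. We use~\cite{dries} for o-minimality and~\cite{jech} for set theory.

Let $I=[0,1)$. Each $y\in I$ has exactly one binary expansion with infinitely many zeros, and the \emph{digits} of $y$ are those of this expansion. Writing the expansion as
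\[
1^{y(0)}\,0\,1^{y(1)}\,0\,1^{y(2)}\,0\cdots
\]
identifies $I$ with $\omega^\omega$. We call the numbers $y(k)$ the \emph{entries} of $y$. The real $0$ is the zero sequence, and $n\cat y$ is the sequence $(n,y(0),y(1),\dots)$. Deleting the first digit, $y\mapsto 2y \bmod 1$, and prefixing a digit $i$, $y\mapsto (i+y)/2$, are semilinear maps. Prefixing the digit $1$ takes $n\cat y$ to $(n+1)\cat y$. We fix a computable pairing bijection with $\langle0,0\rangle=0$ and define the \emph{columns} of $y$ by $y^{[n]}(k)=y(\langle n,k\rangle)$. The terms arithmetical, $\Pi^0_1$ and $\Sigma^1_1$ refer to $\omega^\omega$ and are lightface.

\begin{definition}
A formula $\varphi(x)$, with $x$ ranging over $I$, is $\Sigma^2_1$ if it has the form $(\exists Z\subseteq I)\,\psi(x,Z)$, where $\psi$ is a formula of second-order arithmetic with a predicate for $Z$. The negation of such a formula is $\Pi^2_1$. A set is $\Sigma^2_1$ (respectively $\Pi^2_1$) if it is defined by a formula of that kind. For sets of integers, completeness refers to computable many-one reductions.
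\end{definition}

The following notion isolates the combinatorics of clopen sets.

\begin{definition}
A \emph{convergence system} on a set $V$ is a set $\SSS\subseteq V^\omega$. A \emph{solution} of $\SSS$ is a function $u:V\to\{0,1\}$ that is eventually constant along each sequence in $\SSS$.
\end{definition}

If $u$ is a solution then so is $1-u$. The sequence $(v,v',v,v',\dots)$ imposes the condition $u(v)=u(v')$, and the sequence $(v,v_0,v,v_1,\dots)$ imposes $u(v)=\lim_n u(v_n)$. We will describe systems by listing conditions of these two kinds.

\section{Main result}\label{sec:main}

\begin{theorem}\label{main}
Let $\varphi(x)$ be a $\Sigma^2_1$ formula. There are a semilinear family $\{(X_x,d_x):x\in I\}$ of complete metric spaces of covering dimension one, with $X_x\subseteq\R^4$, and two rational points $z_0,z_1$ belonging to every $X_x$, such that the following hold for every $x\in I$.
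\begin{enumerate}[(1)]
\item If $\varphi(x)$ is true, then some clopen subset of $X_x$ contains $z_0$ and not $z_1$.
\item If $\varphi(x)$ is false, then $X_x$ is connected.
\end{enumerate}
Formulas defining the family can be computed from $\varphi$, and ZFC proves that they have these properties.
\end{theorem}

We first express $\varphi(x)$ as the existence of a nonconstant solution to a convergence system. We then simplify the system until a machine with two stacks can generate it, and finally we turn the machine into a metric space.

Let $\FF$ be a set of finite partial functions from a set $J$ to $\omega$. We say that $f:J\to\omega$ \emph{avoids} $\FF$ if it extends no member of $\FF$.

\begin{lemma}\label{normal}
Let $\varphi(x)$ be $\Sigma^2_1$. There are sets $\FF_x$ of finite partial functions from $I$ to $\omega$, arithmetical uniformly in $x$, such that $\varphi(x)$ holds if and only if some $f:I\to\omega$ avoids $\FF_x$.
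\end{lemma}

\begin{proof}
Write $\varphi(x)$ as $\exists Z\,\psi(x,Z)$. Replacing number quantifiers by real ones, we may assume that $\psi$ is built by $\neg$, $\wedge$ and existential quantifiers over $I$ from atoms which are arithmetical or of the form $Z(y)$. Below, $\theta$ ranges over the subformulas of $\psi$ and $\bar y$ over the assignments to its free real variables. Using a computable coding of tuples, we let a function $f:I\to\omega$ list the following natural numbers:
\begin{itemize}
\item numbers $\chi(y)$ for $y\in I$, and numbers $t(\theta,\bar y)$;
\item for each $\theta$ of the form $\exists v\,\theta'(v,\bar y)$, numbers $w(\theta,\bar y,k)$ for $k\in\omega$, and numbers $m(\theta,\bar y,v)$ for $v\in I$.
\end{itemize}
We make three requirements, the last two for $\theta=\exists v\,\theta'$.
\begin{enumerate}[(a)]
\item The functions $\chi$ and $t$ take values in $\{0,1\}$. The function $t$ gives the true values of arithmetical atoms, gives $Z(y)$ the value $\chi(y)$, respects $\neg$ and $\wedge$, and satisfies $t(\psi,x)=1$.
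\item If $t(\theta',v,\bar y)=1$, then $t(\theta,\bar y)=1$.
\item If $t(\theta,\bar y)=1$, $t(\theta',v,\bar y)=0$ and $m(\theta,\bar y,v)=k$, then $w(\theta,\bar y,k)\ne v(k)$.
\end{enumerate}
Any violation is exhibited by finitely many values of $f$. Let $\FF_x$ be the set of finite partial functions that exhibit one. This set is arithmetical in $x$.

Suppose that $\psi(x,Z)$ holds. Let $\chi$ be the characteristic function of $Z$ and let $t$ record truth. Let $w(\theta,\bar y,\cdot)$ be a witness whenever there is one, and for each $v$ different from this witness let $m(\theta,\bar y,v)$ be an entry at which they differ. With the remaining values chosen arbitrarily, $f$ avoids $\FF_x$.

Conversely, suppose that $f$ avoids $\FF_x$. If $t(\theta,\bar y)=1$ then (c), applied to $v=w(\theta,\bar y,\cdot)$, gives $t(\theta',v,\bar y)=1$. Together with (a) and (b), this shows by induction that $t$ records truth for $Z=\chi^{-1}(1)$. Hence $\psi(x,Z)$ holds.
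\end{proof}

Now let $J$ be any nonempty set and $\FF$ any set of finite partial functions from $J$ to $\omega$. Let $V$ be the set of partial functions from $J$ to $\omega$ with countable domain. Call $p\in V$ \emph{blocked} if there is a finite $S\subseteq\dom p$ such that every $q:S\to\omega$ with $q\le p\rs S$ pointwise extends a member of $\FF$. Let $\SSS(\FF)$ be the convergence system on $V$ given by the following conditions.
\begin{enumerate}[(S1)]
\item $u(p)=u(p')$ whenever $p$ and $p'$ are blocked.
\item $u(p)=\lim_n u(p\cup\{(j,n)\})$ whenever $j\notin\dom p$.
\item $u(p)=\lim_n u(p_n)$ whenever $p_0\subseteq p_1\subseteq\cdots$ and $p=\bigcup_n p_n$.
\end{enumerate}
Each condition involves only countably much of $J$. Nevertheless the system detects a function defined on all of $J$.

\begin{proposition}\label{gluing}
If some $f:J\to\omega$ avoids $\FF$, then $\SSS(\FF)$ has a solution $u$ with $u(\emptyset)=1$ and $u(\{(j,0)\})=0$ for every $j\in J$. Otherwise every solution of $\SSS(\FF)$ is constant.
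\end{proposition}

\begin{proof}
Suppose that $f$ avoids $\FF$. Set $u(p)=1$ if and only if $p(j)>f(j)$ for all $j\in\dom p$. Then $u$ vanishes on blocked functions, and (S2) and (S3) are immediate. This proves the first assertion.

Now let $u$ be a nonconstant solution. We find a function that avoids $\FF$. By (S1), after passing to $1-u$ if necessary, we may assume that $u$ vanishes on all blocked functions.

Let $p$ be a partial function from $J$ to $\omega$ with arbitrary domain. A \emph{support} of $p$ is a countable set $S\subseteq\dom p$ such that $u(p\rs T)=u(p\rs S)$ for every countable $T$ with $S\subseteq T\subseteq\dom p$. Every $p$ has a support. Otherwise we could choose countable sets $T_0\subseteq T_1\subseteq\cdots$ along which the values $u(p\rs T_n)$ alternate, contradicting (S3). The union of two supports is a support, so
\[
\bar u(p):=u(p\rs S),\qquad S\text{ a support of }p,
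\]
is well defined. Note that $\bar u$ extends $u$. Let $P=\{p:\bar u(p)=1\}$, ordered by inclusion. It is nonempty since $u$ is nonconstant.

We claim that the union $p$ of a nonempty chain $\mathcal C\subseteq P$ belongs to $P$. Suppose first that $\mathcal C$ has a cofinal sequence $p_0\subseteq p_1\subseteq\cdots$. Choose a countable $T\subseteq\dom p$ containing supports of $p$ and of every $p_n$. By (S3),
\[
\bar u(p)=u(p\rs T)=\lim_n u(p_n\rs T)=\lim_n\bar u(p_n)=1.
\]
If there is no such sequence, then every countable subset of $\mathcal C$ has an upper bound in $\mathcal C$. So some $p'\in\mathcal C$ is defined on a support $S$ of $p$. Let $S'$ be a support of $p'$. Then $p$ and $p'$ agree on $S\cup S'$, and hence $\bar u(p)=\bar u(p')=1$. This proves the claim.

By Zorn's lemma, $P$ has a maximal element $p$. Suppose that $j\notin\dom p$. Choose a countable set $T$ containing $j$ and supports of $p$ and of every $p\cup\{(j,n)\}$. Applying (S2) to $p\rs T$ gives $\bar u(p\cup\{(j,n)\})=1$ for large $n$, contradicting maximality. So $\dom p=J$.

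No restriction of $p$ to a finite set $S$ is blocked. Indeed, its extension to the union of $S$ and a support of $p$ would then be blocked and have value $1$. Consequently, in the compact space $\prod_{j\in J}\{0,\dots,p(j)\}$, the closed sets
\[
K_S=\{f: f\rs S\text{ extends no member of }\FF\},\qquad S\subseteq J\text{ finite},
\]
are nonempty. They form a downward directed family, and any point of their intersection avoids $\FF$.
\end{proof}

\begin{corollary}\label{system}
Let $\varphi(x)$ be $\Sigma^2_1$. There are convergence systems $\SSS_x$ on $I$, with $\{(x,s):s\in\SSS_x\}$ a $\Sigma^1_1$ set, such that $\SSS_x$ has a solution with $u(0)\ne u(1/2)$ if $\varphi(x)$ is true, and has only constant solutions if $\varphi(x)$ is false.
\end{corollary}

\begin{proof}
Take $\FF_x$ from Lemma~\ref{normal} and $J=I$. For $v\in I$ write $v^{[n]}=m_n\cat j_n$, and set
\[
p_v(j)=\min\{m_n-1: m_n>0,\ j_n=j\}
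\]
whenever this set is nonempty. The map $v\mapsto p_v$ is onto $V$. We have $p_0=\emptyset$ and, since $1/2=(1,0,0,\dots)$, also $p_{1/2}=\{(0,0)\}$.

Let $\SSS_x$ consist of the sequences in $I$ whose image lies in $\SSS(\FF_x)$. The domain of $p_v$ is enumerated by $v$, and only finitely many functions lie below a given finite one. So being blocked is arithmetical in $(x,v)$, as are the relations between codes occurring in (S2) and (S3). By (S3), $\SSS(\FF_x)$ contains all constant sequences, and thus a solution of $\SSS_x$ agrees on $v$ and $v'$ whenever $p_v=p_{v'}$. Hence the solutions of $\SSS_x$ are the functions $v\mapsto u(p_v)$ with $u$ a solution of $\SSS(\FF_x)$. Apply Proposition~\ref{gluing}.
\end{proof}

Extracting a column of a real cannot be done by finitely many semilinear operations. The next lemma replaces such extractions by comparisons of finite initial segments.

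\begin{definition}
A map $g:\omega\times I\times I\to I$ is \emph{finitary} if there is an algorithm which, given $k$ and oracles for $y$ and $y'$, always halts and does one of two things. Either it announces that $g(k,y,y')=0$, or it names one of $y,y'$ and says which finite initial string of its digits is to be replaced by which finite string in order to obtain $g(k,y,y')$.
\end{definition}

Given finitary maps $g_1,g_2,g_3$ and $x\in I$, set $D_1=D_2=I$ and $D_3=\{x\}$, and consider the convergence system
\[
\TT_x=\{(g_i(k,y,y'))_{k\in\omega}: i\in\{1,2,3\},\ y\in I,\ y'\in D_i\}.
\]
Let $e:I\to I$ be given by $e(v)=0\cat v=v/2$.

\begin{lemma}\label{finitary}
Let $\SSS_x$ be convergence systems on $I$ such that $\{(x,s):s\in\SSS_x\}$ is $\Sigma^1_1$. There are finitary maps $g_1,g_2,g_3$ such that, for every $x$, the map $u\mapsto u\circ e$ is a bijection from the solutions of $\TT_x$ onto those of $\SSS_x$. Moreover $u$ and $u\circ e$ have the same range.
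\end{lemma}

\begin{proof}
By the normal form for $\Sigma^1_1$ sets, there is a $\Pi^0_1$ relation $P$ with
\[
\SSS_x=\{(w^{[n+1]})_{n\in\omega}: w\in I,\ P(x,w)\},
\]
where the column $w^{[0]}$ holds the witness. Fix an algorithm that halts on oracles $x,w$ exactly when $P(x,w)$ fails. Put
\[
\lambda(n,w)=(2n+1)\cat w,\qquad \mu(n,w)=(2n+2)\cat w.
\]
The maps $e,\lambda,\mu$ are injective and their images partition $I$. We define three finitary maps.
\begin{itemize}
\item Let $g_1(k,y,y')=\lambda(k,y)$.
\item Let $g_2(k,y,y')=y'$ if $k$ is odd, $y=\mu(n,w)$, and the first $k$ entries of $y'$ agree with those of $e(w^{[n+1]})$. In all other cases let $g_2(k,y,y')=y$.
\item Suppose that $k$ is odd and $y=\lambda(n,w)$. Let $g_3(k,y,y')=0$ if the algorithm refutes $P(y',w)$ within $k$ steps, and $g_3(k,y,y')=\mu(n,w)$ if it does not. In all other cases let $g_3(k,y,y')=y$.
\end{itemize}
A function $u$ solves $\TT_x$ if and only if, for all $w$ and $n$,
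\begin{enumerate}[(i)]
\item $\lim_k u(\lambda(k,w))$ exists;
\item $u(\mu(n,w))=u(e(w^{[n+1]}))$;
\item $u(\lambda(n,w))=u(\mu(n,w))$ if $P(x,w)$ holds, and $u(\lambda(n,w))=u(0)$ if it fails.
\end{enumerate}
Since $e(0)=0$, every function on $e(I)$ has a unique extension to $I$ satisfying (ii) and (iii), and this extension takes no new values. It satisfies (i) exactly when $u\circ e$ solves $\SSS_x$.
\end{proof}

A \emph{two-stack machine} has a finite set $Q$ of states, including three halting states $h_0,h_1,h_2$. Its set of configurations is $C=Q\times I\times I$, where the two reals are regarded as stacks of digits. In each non-halting state it does one of two things. Either it pushes a prescribed digit onto a prescribed stack and enters a prescribed state, or it pops a digit from a prescribed stack and enters a state determined by that digit. The \emph{outputs} of $(h_0,y,y')$, $(h_1,y,y')$ and $(h_2,y,y')$ are $0$, $y$ and $y'$ respectively. The output map and the one-step map $T$ are semilinear.

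\begin{lemma}\label{machine}
For finitary $g_1,g_2,g_3$ there is a two-stack machine, with states $q_1,q_2,q_3$, whose computation from $(q_i,k\cat y,y')$ halts with output $g_i(k,y,y')$.
\end{lemma}

\begin{proof}
First allow the machine finitely many counters as well, all initially zero. It can then pop $k$ and run the algorithm for $g_i$ on its counters, popping and recording digits of $y$ and $y'$ as they are needed. If the output is not announced to be $0$, finitely many further pops and pushes make one of the stacks equal to it.

By Minsky's construction~\cite[Chapter 14]{minsky}, two counters suffice to simulate all the others. Between simulated instructions, one of the two holds the number $2^{c_1}3^{c_2}\cdots$ coding their contents, and the other is zero. We store these two counters on top of the two stacks: a counter with value $m$ above a stack $y$ is represented by $m\cat y$, that is, by $m$ ones and a separating zero. Increments, decrements and zero tests are then carried out by pushes and pops. To operate on $y$ itself, move the code to the other counter, pop the separator, perform the operation and push the separator back. The separators are pushed at the start. At the end the counters are emptied and the separators removed.
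\end{proof}

The machine may diverge from other configurations, and these cannot be excluded by a semilinear condition. In the construction below a clock takes care of them.

\begin{proposition}\label{space}
For finitary $g_1,g_2,g_3$ there is a semilinear family $\{(X_x,d_x):x\in I\}$ of complete metric spaces of covering dimension one, with
\[
I=I\times\{(0,0,0)\}\subseteq X_x\subseteq\R^4,
\]
such that restriction to $I$ is a bijection from the continuous functions $X_x\to\{0,1\}$ onto the solutions of $\TT_x$. This bijection preserves ranges.
\end{proposition}

\begin{proof}
Take the machine given by Lemma~\ref{machine}. We fix $x$ and drop it from the notation; all definitions will be semilinear uniformly in $x$.

\emph{The vertices.} Let
\[
A=I\ \sqcup\ C\ \sqcup\ L,\qquad L=\{(i,y,y'): i\in\{1,2,3\},\ y\in I,\ y'\in D_i\}.
\]
We place $A$ in $\R^2$ as a finite union of disjoint translates of $I\times\{0\}$, $I\times I$ and $I\times\{x\}$, with $I$ placed at $I\times\{0\}$. We call the elements of $A$ \emph{anchors}. A \emph{token} is a pair $(a,s)$ with $a\in C\sqcup L$ and $0<s\le1$. Let $W$ be the set of anchors and tokens, where the anchor $a$ is identified with $(a,0)$. For distinct points of $W$ put
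\[
\rho((a,s),(a',s'))=\begin{cases}\max\{s,s'\}&\text{if }a=a',\\ 1&\text{if }a\ne a'.\end{cases}
\]
This is a complete ultrametric. Tokens and points of $I$ are isolated, and the sets $\{(a,s):0\le s<\varepsilon\}$ form a basis of neighborhoods of $a\in C\sqcup L$.

Each token has a \emph{successor} in $W$. For $c\in C$ and $(i,y,y')\in L$ it is given by
\[
\sigma(c,s)=\begin{cases}
\text{the output of $c$, in $I$,}&\text{if $c$ is halting},\\
(Tc,2s)&\text{if $c$ is not halting and }s\le\frac12,\\
0\in I&\text{if $c$ is not halting and }s>\frac12,
\end{cases}
\]
\[
\sigma((i,y,y'),s)=\begin{cases}
((i,\frac{1+y}{2},y'),2s)&\text{if }s\le\frac12,\\
(q_i,y,y')\in C&\text{if }s>\frac12.
\end{cases}
\]
Iterating $\sigma$ from a token $(a,s)$ leads to an anchor $\fin(a,s)$. Let $n(s)$ be the integer with $2^{-n(s)-1}<s\le2^{-n(s)}$. For $c\in C$, the anchor $\fin(c,s)$ is the output of the computation from $c$ if this halts within $n(s)$ steps, and is $0$ otherwise. For points of $L$ we have
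\begin{equation}\label{load}
\fin((i,m\cat y,y'),s)=(q_i,(m+n(s))\cat y,y').
\end{equation}
In both cases $\fin(a,s)$ depends only on $a$ and $n(s)$.

\emph{The metric.} Join each token $\xi$ to $\sigma(\xi)$ by a new segment of length $1$. Thus
\[
X=(W\times\{0\})\ \cup\ \{(\xi,r):\xi\text{ a token},\ 0<r<1\}\subseteq\R^4 .
\]
Consider finite chains of moves, where a move either goes along a closed segment, at the cost of its length, or jumps between two points of $W$, at the cost of their $\rho$-distance. Let $d(z,z')$ be the minimum of $1$ and the infimum of the costs of the chains from $z$ to $z'$. This is a pseudometric.

To compute it, say that $v\in W$ has the single \emph{exit} $(v,0)$, and that an interior point $(\xi,r)$ of a segment has the two exits $(\xi,r)$ and $(\sigma(\xi),1-r)$. A chain of cost less than $1$ cannot traverse a whole segment. We may delete excursions that return to the vertex where they began, and merge consecutive jumps. It follows that $d(z,z')$ is the least of the following numbers:
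\begin{itemize}
\item the number $1$;
\item $l+\rho(v,v')+l'$, for exits $(v,l)$ of $z$ and $(v',l')$ of $z'$;
\item $|r-r'|$, in the case where $z=(\xi,r)$ and $z'=(\xi,r')$ are interior to the same segment.
\end{itemize}
Hence $d$ is a semilinear metric, and it extends $\rho$.

Let $(z_n)$ be a Cauchy sequence. If $\liminf d(z_n,W)=0$, then it converges because $W$ is complete. Otherwise it eventually stays in one closed segment, which is compact. So $X$ is complete. Furthermore $X$ is covered by countably many closed sets, namely $A$, the sets of tokens with $s\ge1/n$, and the sets of points with $1/n\le r\le1-1/n$. Each is discrete or a topological sum of compact intervals. By the countable sum theorem~\cite{eng}, $X$ has covering dimension one.

\emph{The clopen sets.} A continuous function $X\to\{0,1\}$ is constant on each closed segment. So its restriction $u$ to $W$ satisfies
\begin{equation}\label{inv}
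u\text{ is locally constant on }(W,\rho),\text{ and }u(\xi)=u(\sigma(\xi))\text{ for every token }\xi.
\end{equation}
Conversely, extend a function satisfying \eqref{inv} by making it constant on each closed segment. A small ball around an interior point of a segment lies in that segment. If $v\in W$ and $d(z,v)<\varepsilon<1$, then $z$ has an exit $(v',l)$ with $\rho(v,v')<\varepsilon$. So the extension is continuous.

Functions satisfying \eqref{inv} correspond, by restriction, to functions $u:A\to\{0,1\}$ such that
\[
u(a)=\lim_{s\to0}u(\fin(a,s))\qquad\text{for all }a\in C\sqcup L.
\]
For $c\in C$ this says that $u(c)$ is the value of $u$ at the output of the computation from $c$ if that computation halts, and is $u(0)$ otherwise. Given this, by \eqref{load} and Lemma~\ref{machine}, the condition at $(i,m\cat y,y')\in L$ says that
\[
u(i,m\cat y,y')=\lim_k u(g_i(k,y,y')).
\]
Thus a function $I\to\{0,1\}$ extends continuously to $X$ if and only if it solves $\TT_x$. The extension is unique and takes no new values.
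\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Corollary~\ref{system}, Lemma~\ref{finitary} and Proposition~\ref{space} in turn. Let $z_0$ and $z_1$ be the anchors $e(0)=0$ and $e(1/2)=1/4$. If $\varphi(x)$ is true, some continuous function $X_x\to\{0,1\}$ takes different values at $z_0$ and $z_1$. If $\varphi(x)$ is false, all such functions are constant. Each step of the construction is effective, and the whole argument takes place in ZFC.
\end{proof}

\section{Consequences for connectedness}\label{sec:cons}

When $\varphi$ is a sentence we take $x=0$ in Theorem~\ref{main}, and write $X_\varphi$ for the resulting semilinear space.

\begin{corollary}\label{complete}
\begin{enumerate}[(1)]
\item A set $S\subseteq I$ is $\Pi^2_1$ if and only if $S=\{x:X_x\text{ is connected}\}$ for some semilinear family of complete metric spaces of dimension four.
\item The set of formulas that define a connected semilinear metric space is $\Pi^2_1$-complete. The same holds for semialgebraic topological spaces defined without parameters.
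\end{enumerate}
\end{corollary}

\begin{proof}
The existence of a nontrivial clopen subset is $\Sigma^2_1$, uniformly in the definition of the space. The lower bounds are given by Theorem~\ref{main}.
\end{proof}

In particular every sentence of second-order arithmetic, as well as its negation, is equivalent to the connectedness of a semilinear metric space. The satisfaction relation of second-order arithmetic with real parameters is $\Sigma^2_1$ and not projective. So there is a semilinear family in which the connected members do not even form a projective set. Recall that, by contrast, the compact members of a definable family form a definable set~\cite{atw,ag1}.

\begin{corollary}\label{ch}
For every $n\ge1$ there is a semilinear complete metric space of dimension four which, provably in ZFC, is connected if and only if $2^{\aleph_0}>\aleph_n$.
\end{corollary}

\begin{proof}
By Kuratowski's theorem~\cite{kur}, $|I|\le\aleph_n$ if and only if $I^{n+2}$ is the union of $n+2$ sets, the $i$th of which has finite intersection with every line parallel to the $i$th axis. This is a $\Sigma^2_1$ sentence.
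\end{proof}

Write $X_{\mathrm{CH}}$ for the space obtained when $n=1$. Its disconnectedness under CH is invisible to every o-minimal structure.

\begin{corollary}
No nontrivial clopen subset of $X_{\mathrm{CH}}$ is a Borel subset of $\R^4$. Hence $X_{\mathrm{CH}}$ is definably connected in every o-minimal expansion of $(\R,<,+)$, whether or not CH holds.
\end{corollary}

\begin{proof}
The statement that some Borel code describes a nontrivial clopen subset of $X_{\mathrm{CH}}$ is $\Sigma^1_2$. If it were true, then by Shoenfield absoluteness it would hold in a generic extension where CH fails. But $X_{\mathrm{CH}}$ is connected in such an extension. Finally, sets definable in an o-minimal structure on $\R$ are Borel, by cell decomposition.
\end{proof}

\begin{remark}
The direction of Corollary~\ref{ch} cannot be reversed. Collapsing the continuum to $\aleph_1$ with countable conditions forces CH and adds no reals, so it preserves every clopen partition of a semialgebraic space. Thus, if ZFC is consistent, no such space is provably connected exactly when CH holds.
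\end{remark}

\section{Classification of definable spaces and directed sets}\label{sec:class}

Homeomorphism, homotopy equivalence and isomorphism of semialgebraic objects are all $\Sigma^2_1$, since each asserts the existence of finitely many functions with properties expressible by quantifying over reals. We show that these bounds are attained.

\begin{theorem}\label{homeo}
From a $\Sigma^2_1$ sentence $\varphi$ one can compute semilinear complete metric spaces $Y$ and $Y'$ of dimension four that are homeomorphic if $\varphi$ is true, and not homotopy equivalent if $\varphi$ is false. Hence both homeomorphism and homotopy equivalence of semilinear metric spaces are $\Sigma^2_1$-complete, and there are two such spaces that are homeomorphic if and only if CH holds.
\end{theorem}

\begin{proof}
Let $X=X_\varphi$. For $U\subseteq X$ and $z\in U$, let $U[z]$ be obtained from $U$ by attaching at $z$ a $2$-sphere, realized as the boundary of the unit cube with the maximum metric. Define $U[z,z']$ similarly, using two spheres. Set
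\[
Y=X[z_0,z_1]\sqcup X,\qquad Y'=X[z_0]\sqcup X[z_1].
\]
We use the wedge metrics truncated at $1$, with distance $1$ between the two summands. These metrics are semilinear and complete.

Suppose that $\varphi$ is true. Let $X=U_0\sqcup U_1$ be a clopen partition with $z_i\in U_i$. Then $Y$ and $Y'$ are both homeomorphic to $U_0[z_0]\sqcup U_1[z_1]\sqcup U_0\sqcup U_1$.

Suppose that $\varphi$ is false. Then the two displayed summands of each space are its connected components. A homotopy equivalence between $Y$ and $Y'$ would restrict to one between $X$ and some $X[z_i]$. However the \v Cech cohomology group $\check H^2(X;\mathbb Z)$ vanishes, because $X$ is metrizable of covering dimension one, while $X[z_i]$ retracts onto a $2$-sphere and so has nonzero $\check H^2$.
\end{proof}

The main theorem of~\cite{atw} shows that definable directed sets are very simple up to cofinal equivalence. Up to isomorphism they are as complicated as possible. We use the standard coding of structures by graphs.

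\begin{fact}[{\cite[Section 5.5]{hodges}}]\label{graphs}
For each finite signature there is a parameter-free first-order interpretation that assigns a graph to each structure with at least two elements, in such a way that two structures are isomorphic if and only if their graphs are.
\end{fact}

\begin{theorem}\label{directed}
From a $\Sigma^2_1$ sentence $\varphi$ one can compute two semilinear lattices that are isomorphic if and only if $\varphi$ is true. In particular, isomorphism of semilinear directed sets is $\Sigma^2_1$-complete.
\end{theorem}

\begin{proof}
Let $W$ and $\sigma$ be as in the construction of $X_\varphi$. We write $t_0,t_1,\dots$ for the digits of $t\in I$, and add digits modulo $2$. Consider the semilinear structure with three sorts
\[
\R,\qquad W\times\{0,1\},\qquad E=\{(a,s,t,i):(a,s)\text{ a token},\ t\in I,\ i\in\{0,1\}\}.
\]
The first sort carries $<$, $+$ and $1$. On the second we have the three maps giving the real coordinates of the point of $W$, and the partial map $(\xi,i)\mapsto(\sigma(\xi),i)$ for tokens $\xi$. On the third we have
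\begin{align*}
\alpha(a,s,t,i)&=((a,0),i),\\
\beta(a,s,t,i)&=((a,s),i+t_0),\\
\gamma(a,s,t,i)&=(a,s/2,\,2t\bmod1,\,i).
\end{align*}

An automorphism fixes $\R$ pointwise. So it acts on the second sort by $(v,i)\mapsto(v,i+u(v))$, for some $u:W\to\{0,1\}$ with $u(\xi)=u(\sigma(\xi))$ for all tokens $\xi$. Since it commutes with $\alpha$ and with every $\beta\circ\gamma^k$, it sends $(a,s,t,i)$ to $(a,s,t',i+u(a))$, where
\[
t'_k=t_k+\delta_k,\qquad \delta_k=u(a)+u(a,2^{-k}s).
\]
Suppose that infinitely many $\delta_k$ equal $1$. Then $t_k=1+\delta_k$ gives the digits of an element $t$ of $I$, and all the digits of $t'$ are $1$, which is impossible. So $\delta_k=0$ for large $k$. As $u(a,s)=u(\fin(a,s))$ depends only on $a$ and $n(s)$, the function $u$ satisfies \eqref{inv}. Conversely, if $u$ satisfies \eqref{inv}, then each sequence $\delta$ is eventually zero and the same formulas define an automorphism.

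Expand the structure by two constants in two ways, naming $(z_0,0),(z_1,0)$ in the first and $(z_0,0),(z_1,1)$ in the second. The expansions are isomorphic if and only if some $u$ satisfying \eqref{inv} has $u(z_0)=0$ and $u(z_1)=1$, that is, if and only if $\varphi$ is true.

Regard them as one-sorted relational structures and apply Fact~\ref{graphs}. The resulting graphs may be taken semilinear, by definable choice in $(\R,<,+,0,1)$. Order the vertices and edges of each graph by incidence, and add a least and a greatest element. This gives a semilinear lattice from which the graph can be recovered.
\end{proof}

\section{Spaces of dimension at most three}\label{sec:three}

In this section $\RR$ is an o-minimal expansion of the real field. We show that the dimension in Theorem~\ref{main} cannot be lowered, even if arbitrary $\RR$-definable metrics are allowed.

\begin{theorem}\label{three}
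In any $\RR$-definable family of metric spaces of dimension at most three, the parameters of the connected members form a projective set. For semialgebraic metric spaces of dimension at most three, connectedness is expressed, provably in ZFC, by a single formula of second-order arithmetic in the defining formulas and their real parameters.
\end{theorem}

The proof shows that a clopen set can be assembled from separable pieces indexed by single reals, and that only countably much information is needed to make these pieces compatible. We use the following theorem of Walsberg.

\begin{fact}[\cite{wal}]\label{affine}
An $\RR$-definable metric space with no infinite definable discrete subspace is definably homeomorphic to a definable set with the euclidean topology.
\end{fact}

A space with an isolated point is connected only if it is a singleton, so such spaces can be set aside. Until the proof of Theorem~\ref{three} we assume that the language is countable, and that $(X,d)$ is a nonempty $\emptyset$-definable metric space with $\dim X\le3$ and no isolated points. For $a\in\R$, let $X^a$ be the $d$-closure of the set of points of $X$ with coordinates in $\dcl(a)$. A \emph{path} is a $d$-continuous map $[0,1]\to X$ that is definable with arbitrary parameters. Constant paths are allowed.

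\begin{lemma}\label{local}
Every $z\in X$ either has a neighborhood all of whose points are joined to $z$ by paths, or belongs to $X^a$ for some $a\in\R\setminus\dcl(\emptyset)$.
\end{lemma}

\begin{proof}
Let $k$ be the value of $\dim B(z,\varepsilon)$ for all small $\varepsilon$.

Suppose that $k\le1$, and let $B$ be an open ball around $z$ of dimension $k$. We show that $B$ has no infinite definable discrete subspace. Such a subspace would be uncountable. So, for some $\delta>0$, it would have an infinite definable subset $D$ whose points are at mutual distance at least $\delta$. The sets $B\cap B(y,\delta/2)$, for $y\in D$, are pairwise disjoint, and they are infinite because $X$ has no isolated points. By the fiber lemma for dimension we get $\dim B\ge2$, a contradiction. So $B$ is definably homeomorphic to a euclidean definable set, by Fact~\ref{affine}. The definably connected component of $z$ in $B$ is then the required neighborhood.

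Now suppose that $k\ge2$. Partition $X$ into $\emptyset$-definable cells. One of them, say $K$, satisfies $\dim(B(z,\varepsilon)\cap K)=k$ for all small $\varepsilon$. By a coordinate projection we identify the set $K$ with an open subset of $\R^m$, where $m\le3$. There are only finitely many coordinate projections $\pi:\R^m\to\R^k$. So we can fix one such that $\pi(B(z,\varepsilon)\cap K)$ has interior for every $\varepsilon>0$.

Fix a rational $\delta>0$ such that $N=B(z,3\delta)\cap K$ has dimension $k$. The set of $q\in\R^k$ for which $N\cap\pi^{-1}(q)$ is infinite has dimension less than $k$, and is therefore nowhere dense. Hence for each $0<\varepsilon\le\delta$ we can choose $y_\varepsilon\in B(z,\varepsilon)\cap K$ such that $q_\varepsilon=\pi(y_\varepsilon)$ is rational and $N\cap\pi^{-1}(q_\varepsilon)$ is finite.

Since $m-k\le1$, the point $y_\delta$ is definable over a single real $a$, which we may take outside $\dcl(\emptyset)$. For each $\varepsilon\le\delta$ we have
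\[
y_\varepsilon\in B(y_\delta,2\delta)\cap K\cap\pi^{-1}(q_\varepsilon)\subseteq N\cap\pi^{-1}(q_\varepsilon).
\]
The middle set is finite and definable over $a$, so $y_\varepsilon$ has coordinates in $\dcl(a)$. Letting $\varepsilon\to0$, we obtain $z\in X^a$.
\end{proof}

Let $\BB$ be the countable set of pairs $\beta=(h,r)$, where $h:\R\to X$ is $\emptyset$-definable and $r>0$ is rational. Write $\beta(a)=B(h(a),r)$. Every point of $X$ with coordinates in $\dcl(a)$ is $h(a)$ for some such $h$. Say that two subsets of $X$ are \emph{linked} if some path starts in one and ends in the other. For $\beta,\beta'\in\BB$ set
\[
\Lambda_{\beta,\beta'}=\{(a,a')\in\R^2:\beta(a)\text{ and }\beta'(a')\text{ are linked}\}.
\]
This is a countable union of $\emptyset$-definable sets, one for each formula that might define the path.

\begin{proposition}\label{criterion}
Let $y_0,y_1\in X$ be $\emptyset$-definable. Some clopen subset of $X$ contains $y_1$ and not $y_0$ if and only if there are closed sets $F_{\beta,i}\subseteq\R$, for $\beta\in\BB$ and $i\in\{0,1\}$, with the following properties.
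\begin{enumerate}[(1)]
\item For all $\beta,\beta'\in\BB$, the set $F_{\beta,0}\times F_{\beta',1}$ is disjoint from the euclidean interior of $\Lambda_{\beta,\beta'}$.
\item For every $a\in\R\setminus\dcl(\emptyset)$ there are sets $\Gamma^a_i\subseteq\{\beta\in\BB:a\in F_{\beta,i}\}$, for $i\in\{0,1\}$, such that the open sets $G^a_i=\bigcup\{\beta(a):\beta\in\Gamma^a_i\}$ cover $X^a$, are not linked, and satisfy $y_i\in G^a_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $X=U_0\sqcup U_1$ is a clopen partition with $y_i\in U_i$. Then $U_0$ and $U_1$ are not linked. Let $F_{\beta,i}$ be the closure of $\{a:\beta(a)\subseteq U_i\}$, and let $\Gamma^a_i=\{\beta:\beta(a)\subseteq U_i\}$. Pairs outside $\Lambda_{\beta,\beta'}$ are dense in $F_{\beta,0}\times F_{\beta',1}$, which gives (1). The balls $\beta(a)$ include a basis of neighborhoods of each point of $X^a$, and $y_0,y_1\in X^a$. This gives (2).

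Conversely, assume (1) and (2). Choose a set $H\subseteq\R\setminus\dcl(\emptyset)$ with exactly one element in each interdefinability class, and choose the sets $\Gamma^a_i$ for $a\in H$. Put $G_i=\bigcup_{a\in H}G^a_i$. Since $X^a$ depends only on $\dcl(a)$, the set $G_0\cup G_1$ contains $X^a$ for every $a\notin\dcl(\emptyset)$.

We claim that $G_0$ and $G_1$ are not linked. Otherwise $(a,a')\in\Lambda_{\beta,\beta'}$ for some $a,a'\in H$, $\beta\in\Gamma^a_0$ and $\beta'\in\Gamma^{a'}_1$. By (2) we have $a\ne a'$, so $a$ and $a'$ are $\dcl$-independent by the exchange property. Hence $(a,a')$ is interior to every $\emptyset$-definable set containing it, and in particular to $\Lambda_{\beta,\beta'}$. Since $(a,a')\in F_{\beta,0}\times F_{\beta',1}$, this contradicts (1).

Let $U$ be the set of points joined by a path to a point of $G_1$. Then $G_1\subseteq U$ and $G_0\cap U=\emptyset$. So $y_1\in U$, $y_0\notin U$, and the characteristic function of $U$ is locally constant on $G_0\cup G_1$. By Lemma~\ref{local}, any other point $z$ has a neighborhood whose points are all joined to $z$ by paths. Such a neighborhood is contained in $U$ or disjoint from it. Hence $U$ is clopen.
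\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
We pass to the reduct of $\RR$ generated by the field structure and the given family, so that the language is finite. All its $\emptyset$-definable sets are Borel, and a single real codes them all. In the semialgebraic case the satisfaction relation is arithmetical, by Tarski's theorem, and no such real is needed.

A member of the family with no isolated points is disconnected if and only if it has points $y_0,y_1$ that satisfy the criterion of Proposition~\ref{criterion}, after we name these points and the parameters of the space. In that criterion, the countable family of closed sets $F_{\beta,i}$ is coded by one real, and so is each pair $(\Gamma^a_0,\Gamma^a_1)$. The remaining quantifiers range over reals, rational numbers and formulas. The criterion is therefore a formula of second-order arithmetic, uniformly in the named parameters.
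\end{proof}

\begin{corollary}
If ZFC is consistent, then four is the least dimension of a semialgebraic metric space, defined without parameters, whose connectedness is provably equivalent to the failure of CH.
\end{corollary}

\begin{proof}
Dimension four is attained by Corollary~\ref{ch}. A model in which CH fails has a generic extension with the same reals in which CH holds. By Theorem~\ref{three}, the two models agree on the connectedness of every semialgebraic metric space of dimension at most three.
\end{proof}

\begin{remark}
Theorem~\ref{three} uses the metric in an essential way. We have not determined the corresponding threshold for non-metrizable definable spaces, nor the exact complexity of connectedness for metric spaces of dimensions two and three.
\end{remark}

\end{document}
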